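\documentclass[aps,prd,12pt,amsfonts,amssymb,amsmath,nofootinbib]{revtex4-1}

\begin{document}

\title{Helicity and signature change in the loop-deformed Poincar\'e algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the loop-deformed Poincar\'e algebra can describe particles with
spin, and when its change of signature is intrinsic. With an energy-dependent
deformation factor $\beta$, the Jacobi identities hold only at zero helicity. We find
the exact term that restores them, for $\beta$ depending on energy and momentum. If
$\beta$ is an analytic function of the energy alone, it has to be even. Under a growth
condition the completed algebra is then globally isomorphic to the Poincar\'e algebra,
even where $\beta\leq0$. If instead boosts can carry a particle to a Euclidean regime,
the energy has to be periodic and the algebra is equivalent to the one with a cosine
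deformation. Neither this algebra nor the four-dimensional completion of the
Bojowald--Paily algebra admits a global Poisson--Lie composition law. In every case the
speed of light has no linear correction, and its quadratic correction measures the
helicity term.
\end{abstract}

\maketitle

The effective mass of an electron in a solid changes sign at the inflection point of an
energy band. Taken alone, this says little, because an inflection can be straightened by
relabeling momenta. No relabeling, however, can undo the fact that the band closes up
over the Brillouin zone. We will see that the same distinction governs the change of
space-time signature in the symmetry algebras suggested by loop quantum gravity (LQG).

In effective models of LQG, the bracket of two scalar constraints is a spatial
diffeomorphism weighted by a factor $\beta$,
\begin{equation}
\{H[M],H[N]\}={\cal D}\left[\beta\,q^{ab}(M\partial_bN-N\partial_bM)\right].\label{hda}
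\end{equation}
Holonomy corrections make $\beta$ a cosine, and its negative values are read as
Euclidean signature \cite{CMBG,BP1}. Bojowald and Paily \cite{BP2} restricted
(\ref{hda}) to linear lapses and shifts. In spherical symmetry they obtained a deformed
Poincar\'e algebra with $\beta=\cos(\ell P_r)$, where $P_r$ is the radial momentum.
Mielczarek \cite{M} then constructed a four-dimensional algebra in which $\beta$ depends
on the energy $E$. He interpreted $\beta=1,0,-1$ as Lorentzian, Carrollian and Euclidean
regimes and derived a dispersion relation for photons. His realization, however, has
only orbital angular momentum, whereas a photon has helicity.

Later, Mielczarek and Trze\'sniewski \cite{MT} imposed the Jacobi identities on brackets
of the same form. They found the solution $\beta=(E^2-\alpha)/({\bf P}^2-\alpha)$, for
which light does not disperse, and left the existence of a coproduct open.
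Amelino-Camelia \emph{et al.} \cite{AC} gave a coproduct for the two-dimensional algebra
of Ref.~\cite{BP2}, to fourth order in $\ell$. Spinless brackets of this kind have
recently appeared in hydrodynamics \cite{MSF}, and one-particle equivalences based on
maps of individual mass shells are studied in Ref.~\cite{SMF}. In (\ref{hda}) itself,
$\beta$ can be absorbed by a redefinition only as long as its sign is constant
\cite{BBBD}.

Here we treat all spins and masses at once, in four dimensions and without expanding in
the deformation scale. Several of our tools are older. A term
${\bf P}({\bf P}\cdot{\bf J})$ with a constant coefficient occurs in the
$\kappa$-Poincar\'e algebra \cite{LRNT,LNR}. Its energy-dependent generalizations, and
nonlinear maps to the undeformed algebra, were considered in
Refs.~\cite{Bacry,Maslanka,KLMS}. Maggiore \cite{Mag1} restricted deformed Heisenberg
algebras by demanding the Jacobi identities at ${\bf P}\cdot{\bf J}\neq0$. Statement (A)
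below extends these ideas to arbitrary $\beta$. The global statements (B), (C) and (D)
are, to our knowledge, new.

Let us fix the class of algebras. We use Poisson brackets on the ten-dimensional space
with coordinates $(\omega,{\bf P},{\bf J},{\bf K})$, and an isomorphism means a
diffeomorphism that preserves them. The energy is a function $E(\omega)$, which is
allowed to be non-monotonic, like a holonomy. We write $p=|{\bf P}|$ and $s=p^2$.
Rotations are undeformed: $\{J_i,X_j\}=\epsilon_{ijk}X_k$ for
${\bf X}={\bf J},{\bf K},{\bf P}$, and $\{J_i,\omega\}=0$. The momenta $(\omega,{\bf P})$
commute with each other, and
\begin{equation}
\{K_i,P_j\}=\delta_{ij}E(\omega),\qquad
\{K_i,\omega\}=\gamma(\omega,s)P_i,\qquad
\{K_i,K_j\}=-\epsilon_{ijk}\Omega_k.\label{alg}
\end{equation}
Hence $\{K_i,E\}=\beta P_i$ with $\beta=\gamma E'$. All functions are smooth, the zeros of
$E$ are isolated, and $E(0)=0$, $E'(0)=\gamma(0,0)=1$. Guided by (\ref{hda}), we assume
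that two boosts close on a spatial rotation, whose parameters may depend on the momenta.
Covariance under rotations and reflections then leaves
\begin{equation}
{\bf\Omega}=a(\omega,s)\,{\bf J}+c(\omega,s)\,{\bf P}\,({\bf P}\cdot{\bf J}).\label{Om}
\end{equation}
The algebras of Refs.~\cite{M,MT} have $E=\omega$, $a=\beta$ and $c=0$. On a function
$f(\omega,s)$ the boosts act as
\begin{equation}
\{K_i,f\}=P_i\,Df,\qquad D=\gamma\,\partial_\omega+2E\,\partial_s.
\end{equation}
We call the orbits of rotations and boosts in momentum space \emph{mass shells}, and
points with ${\bf P}=0$ \emph{rest points}.

(A) \emph{The Jacobi identities hold if and only if $a=\beta$ and}
\begin{equation}
D\mu=0,\qquad\text{where}\quad\mu\equiv E^2-\beta s-c\,s^2.\label{mu}
\end{equation}
Identities containing ${\bf J}$ hold by covariance, and those containing two momenta are
trivial. The one for $(K_i,K_j,\omega)$ holds because $\{K_i,\gamma P_j\}$ is symmetric in
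$i,j$. Since ${\bf P}\cdot{\bf J}$ commutes with the momenta, the one for $(K_i,K_j,P_k)$
reads $(a-\beta)(P_i\delta_{jk}-P_j\delta_{ik})=0$. It remains to consider three boosts,
for which the identity is $\{K_i,\Omega_i\}=0$. Introduce the Pauli--Lubanski vector
${\bf W}=E{\bf J}+{\bf P}\times{\bf K}$. We have $\{K_i,{\bf P}\cdot{\bf J}\}=W_i$ and
${\bf P}\cdot{\bf W}=E\,{\bf P}\cdot{\bf J}$, so that
\begin{equation}
\{K_i,\Omega_i\}=({\bf P}\cdot{\bf J})\,(D\beta+s\,Dc+4Ec).\label{jac}
\end{equation}
Using $DE=\beta$ and $Ds=2E$ we also find $D\mu=-s(D\beta+s\,Dc+4Ec)$, which proves (A).

For $c=0$ and $\beta=\beta(E)$, the right side of (\ref{jac}) is
$\beta\beta'\,{\bf P}\cdot{\bf J}$. The algebra of Ref.~\cite{M} therefore excludes photons
and electrons wherever $\beta$ varies. The missing term vanishes with the helicity, so a
spherically symmetric model could not have revealed it.

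Equation (\ref{mu}) also tells us how to find this term. The function $\mu$ is a Casimir
and equals $E^2$ at $s=0$, so it is the squared rest energy. This fixes $c$ uniquely on
every shell that contains a rest point, and by continuity on the light cone. Conversely,
any smooth $\mu$ with $D\mu=0$ and $\mu|_{s=0}=E^2$ gives a smooth
\begin{equation}
c=\frac{E^2-\beta s-\mu}{s^2}.\label{c}
\end{equation}
Indeed, evaluating $D(\mu-E^2)=-2E\beta$ at $s=0$ gives $\partial_s\mu=-\beta$ there, so
the numerator vanishes to second order.

Before turning to examples, we need a way to compare two such algebras. The vector
${\bf W}$ commutes with the momenta, and (\ref{alg}) gives
\begin{align}
\{K_i,W_j\}&=\beta P_iJ_j-P_i\Omega_j+\delta_{ij}\,{\bf P}\cdot{\bf\Omega}
=({\bf P}\cdot{\bf J})\left[(\beta+cs)\delta_{ij}-cP_iP_j\right],\label{KW}\\
\{W_i,W_j\}&=\epsilon_{ijk}\left[EW_k-(\beta+cs)({\bf P}\cdot{\bf J})P_k\right].\label{WW}
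\end{align}
For ${\bf P}\neq0$ define the direction ${\bf n}={\bf P}/p$, the helicity
$h={\bf n}\cdot{\bf J}$, the radial boost $R={\bf n}\cdot{\bf K}$ and the transverse vector
${\bf V}={\bf W}-Eh\,{\bf n}$. The boosts are recovered as
${\bf K}=R\,{\bf n}+{\bf P}\times(E{\bf J}-{\bf V})/s$. Both $h$ and ${\bf V}$ commute with
the momenta, and $R$ commutes with ${\bf n}$ and $h$. Moreover
$\{h,{\bf W}\}={\bf V}\times{\bf n}$, while (\ref{KW}) gives
$\{R,{\bf W}\}=\beta ph\,{\bf n}=\{R,Eh\,{\bf n}\}$. Together with (\ref{WW}), this yields
\begin{equation}
\{R,f(\omega,s)\}=p\,Df,\qquad\{R,{\bf V}\}=0,\qquad
\{V_i,V_j\}=\mu\,h\,\epsilon_{ijk}n_k.\label{nf}
\end{equation}
The deformation thus enters only through $D$ and $\mu$. One also reads off the spin
Casimir, ${\bf V}^2+\mu h^2={\bf W}^2-(\beta+cs)({\bf P}\cdot{\bf J})^2$.

Now take a second algebra satisfying (A), marked by hats. Suppose that
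$\hat\omega(\omega,s)$ and $\hat{\bf P}=g(\omega,s){\bf P}$, with $g>0$, define a
diffeomorphism onto an open part of its momentum space. Suppose further that smooth
positive functions $\sigma,\lambda$ of $(\omega,s)$ satisfy
\begin{equation}
\sigma D=g\hat D,\quad D\lambda=0,\quad\hat\mu=\lambda^2\mu,
\qquad\text{and at $s=0$:}\quad\hat E=\lambda E,\quad\lambda=g\sigma.\label{cond}
\end{equation}
Then this diffeomorphism extends to an isomorphism, given by $\hat{\bf J}={\bf J}$ and
\begin{equation}
\hat{\bf K}=\frac{\lambda}{g}\,{\bf K}
+\frac{g\sigma-\lambda}{g\,s}\,{\bf P}\,({\bf P}\cdot{\bf K})
+\frac{\hat E-\lambda E}{g\,s}\,{\bf P}\times{\bf J}.\label{map}
\end{equation}
To see this, note that the last two conditions in (\ref{cond}) make the coefficients
smooth. The matrix acting on ${\bf K}$ has the nonzero eigenvalues $\sigma$ and
$\lambda/g$, so the inverse is smooth too. Substitution gives $\hat R=\sigma R$ and
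$\hat{\bf V}=\lambda{\bf V}$. The first three conditions then turn (\ref{nf}) into its
hatted version. The brackets therefore agree for ${\bf P}\neq0$, and everywhere by
continuity.

Let us apply this to the case $E=\omega$, with $\beta$ even in $E$. (We show below that
evenness is unavoidable for analytic $\beta(E)$.) We write $\beta=b(E^2,s)$, where
$b(u,s)$ is smooth for all real $u$ \cite{Whitney}. Its extension to $u<0$ is at our
disposal. We assume that $|b(u,s)|\leq A(s)(1+|u|)$ for some continuous $A$. This covers
$\beta=\cos(\ell p)$ and both examples of Ref.~\cite{M}, namely $1-E^2/E_*^2$ and
$\cos(E/E_*)$.

(B) \emph{Every such $\beta$ admits a completion $c$ that is smooth on all of momentum
space. If $b(0,s)>0$ for all $s$, this completed algebra is isomorphic to an open part of
the Poincar\'e algebra, whatever the sign of $\beta$ elsewhere. If $\beta$ depends on $E$
alone, the completion can be chosen isomorphic to the whole Poincar\'e algebra.}

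The growth condition ensures that solutions of $du/ds=b(u,s)$ exist for all $s\geq0$. Let
$\mu(u,s)$ be the value at $s=0$ of the solution through $(u,s)$. It is smooth, and for
each $s$ the map $u\mapsto\mu$ is an increasing diffeomorphism of the real line. With
$u=E^2$ we have $D\mu=2E(b\,\partial_u+\partial_s)\mu=0$, so (\ref{c}) is the required
completion.

Now let $b(0,s)>0$ and put $\hat s(s)=-\mu(0,s)$. Then $\hat s(0)=0$ and
$\hat s'=b(0,s)\,\partial_u\mu(0,s)>0$. The functions
\begin{equation}
g=\sqrt{\hat s/s},\qquad k=\int_0^1(\partial_u\mu)(yE^2,s)\,dy
\end{equation}
are smooth and positive, and $\mu=kE^2-g^2s$. At $s=0$ we have $k=g=\hat s'=1$. Take
\begin{equation}
\hat\omega=\hat E=\sqrt{k}\,E,\qquad\hat{\bf P}=g\,{\bf P},\qquad
\lambda=1,\qquad\sigma=g\sqrt{k}/\hat s'.\label{mapB}
\end{equation}
From $\hat E^2=\mu(E^2,s)-\mu(0,s)$ we get $\partial_E\hat E=\partial_u\mu/\sqrt k>0$, and
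$\hat E$ takes all real values at fixed $s$. So (\ref{mapB}) is a diffeomorphism onto the
region $\hat{\bf P}^2<\hat s(\infty)$. The Poincar\'e algebra has
$\hat D=\partial_{\hat E}+2\hat E\partial_{\hat s}$ and $\hat\mu=\hat E^2-\hat s=\mu$. Both
$\sigma D$ and $g\hat D$ annihilate $\mu$ and send $\hat s$ to $2g\hat E$. Since
$(\mu,\hat s)$ are local coordinates for $E\neq0$, the two vector fields coincide, and all
of (\ref{cond}) holds. Finally, if $b$ is independent of $s$, we extend it so that
$b\geq1/2$ for $u\leq0$. Then $\hat s\geq s/2$ and the map is onto. This proves (B).

As an illustration take $\beta=1-E^2/E_*^2$ and set $x=s/E_*^2$. We obtain
\begin{gather}
\mu=E_*^2\,(1-\beta e^{x}),\qquad
c=\frac{\beta}{E_*^2}\,\frac{e^x-1-x}{x^2},\label{ex}\\
\hat E=e^{x/2}E,\qquad g=\sqrt{(e^x-1)/x},\qquad\sigma=g\,e^{-x/2}.\nonumber
\end{gather}
Everything is analytic across $\beta=0$. The Casimir of Ref.~\cite{M} equals
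$E_*^2\ln(1-\mu/E_*^2)$, and its divergence at $E=E_*$ comes only from the logarithm. The
Carrollian surface $\beta=0$ is an ordinary Poincar\'e mass shell, of mass $E_*$. The
region $\beta<0$ consists of the heavier Poincar\'e shells. Of course, the physical energy
is still $E$ and not $\hat E$, so the dispersion relation remains deformed. But the
symmetry is Lorentzian throughout.

Two consequences follow whenever the map is onto. First, adding the hatted generators,
in the manner of Ref.~\cite{JV}, composes two systems in a way that respects the brackets
and is regular for either sign of $\beta$. Second, every Wigner representation gives a
representation of the completed algebra by symmetric operators on smooth, compactly
supported wave functions. Indeed, the inverse of (\ref{map}) has the form
$f^\alpha L_\alpha$, where $L_\alpha$ are the Lorentz generators and $f^\alpha$ are
functions of the momenta. With the coefficients on the left, commutators of such
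expressions are exactly $i$ times their Poisson brackets. Symmetrization adds
$\frac i2\,{\rm div}X$, where $X=f^\alpha\{L_\alpha,\cdot\}$ and the divergence refers to
$d\hat E\,d^3\hat P$. This preserves the relations, because
${\rm div}[X,Y]=X\,{\rm div}Y-Y\,{\rm div}X$. The vector ${\bf\Omega}$ is already
symmetric as written in (\ref{Om}).

Is an intrinsic change of signature possible at all? In the last example the boosts stall
at $\beta=0$, because $\gamma$ vanishes there. The alternative is that $\beta=\gamma E'$
changes sign at a maximum of $E$. The basic instance is the \emph{cosine algebra},
\begin{equation}
\gamma=1,\qquad E=\kappa\sin\frac{\omega}{\kappa},\qquad
\beta=\cos\frac{\omega}{\kappa},\qquad c=\frac{1}{4\kappa^2}.\label{cos}
\end{equation}
These are the standard $\kappa$-Poincar\'e brackets with an imaginary parameter
\cite{LRNT,Mag2}. Here $\mu=C(1-C/4\kappa^2)$, where $C=4\kappa^2\sin^2(\omega/2\kappa)-s$.
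The massive shells, $0<C<4\kappa^2$, are the three-spheres
$s+4\kappa^2\cos^2(\omega/2\kappa)=4\kappa^2-C$. All brackets vanish at the points where
$E={\bf P}={\bf J}={\bf K}=0$. Linearizing there, we find $\mathfrak{iso}(3,1)$ at
$\omega=0$ and the Euclidean algebra $\mathfrak{iso}(4)$ at $\omega=\pi\kappa$. No
isomorphism can alter these linearizations. It turns out that the Jacobi identities leave
no other option of this type.

(C) \emph{Let $E$ and $\gamma$ be real-analytic functions of $\omega$ alone, and suppose
that a smooth $c$ satisfying (A) exists. Then $\beta$ is an even function of $E$ near the
origin. If moreover $\gamma=1$ for all real $\omega$, there are exactly two cases. Either
$E$ has a single zero, and the algebra is isomorphic to an open part of the Poincar\'e
algebra. Or $E$ is periodic, and the algebra is isomorphic to the cosine algebra. In both
cases $c$ may first have to be redefined outside the light cone.}

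Consider a zero $\omega_0$ of $E$ at which $\gamma\neq0$. After an analytic change of the
label $\omega$ we may assume that $\gamma=1$ nearby. Put
$F(\omega)=2\int_{\omega_0}^\omega E$, so that $D(F-s)=0$. Let $m$ be a smooth function
with $m(-s)=\mu(\omega_0,s)$ for $s\geq0$. The field $D$ is transverse to the half-line
$\omega=\omega_0$, $s>0$, so $\mu=m(F-s)$ in a neighborhood of this half-line. By
continuity, the two sides have the same Taylor series at its endpoint. Setting $s=0$ gives
$E^2=m(F)$ as formal series in $\omega-\omega_0$. We differentiate and cancel the nonzero
series $E$, obtaining
\begin{equation}
F''=2m'(F),\qquad F(\omega_0)=F'(\omega_0)=0.\label{ode}
\end{equation}
This determines the Taylor coefficients of $F$ recursively, and it is invariant under
reflection about $\omega_0$. Hence $F$ is even about $\omega_0$. Also
$F''(\omega_0)\neq0$, since otherwise the solution would be $F=0$. By analyticity, $E$ is
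odd about $\omega_0$ and the zero is simple. Taking $\omega_0=0$ shows that $\beta=E'$ is
even in $E$.

Now let $\gamma=1$ everywhere, and from here on let $F=2\int_0^\omega E$. If $E$ has a
second zero, let $\omega_1$ be the smallest positive one. Being odd about both $0$ and
$\omega_1$, the function $E$ has period $2\omega_1$. We then take as the hatted algebra
(\ref{cos}), with $4\kappa^2=F(\omega_1)$, and put
$\hat F=4\kappa^2\sin^2(\hat\omega/2\kappa)$ and $\hat m(C)=C(1-C/4\kappa^2)$. If there is no
second zero, we take the Poincar\'e algebra, with $\hat F=\hat\omega^2$ and $\hat m(C)=C$.

In either case $F$ and $\hat F$ have only nondegenerate critical points, with matching
values. The equation $\hat F(\hat\omega)=F(\omega)$ therefore has a smooth solution with
$\hat\omega(0)=0$ and $d\hat\omega/d\omega>0$. This derivative is even about each critical
point of $F$, so it equals $\nu(F)$ for a smooth positive function $\nu$. We extend $\nu$
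smoothly and positively to negative arguments. Differentiating $\hat F=F$ gives
$E=\nu(F)\hat E$, and with $\hat{\bf P}={\bf P}$ we get $D=\nu(F)\hat D$. Let $C=F-s$. The
function $\nu(C)^2\hat m(C)$ is annihilated by $D$ and equals $E^2$ at $s=0$. By uniqueness
it coincides with $\mu$ for $C\geq0$, and we adopt it as $\mu$ for $C<0$. The conditions
(\ref{cond}) now hold with $g=1$, $\sigma=1/\nu(F)$ and $\lambda=1/\nu(C)$, which proves (C).

In LQG, periodicity is put in through holonomies. Here it follows from the Jacobi
identity for spinning particles, once boosts are able to reach a Euclidean regime. It is
also notable that the light cone of (\ref{cos}) obeys $E^2=p^2(1-p^2/4\kappa^2)$ and
$\beta=1-p^2/2\kappa^2$. These have the form of the modified Friedmann equation and of the
relation $\beta=1-2\rho/\rho_{\rm c}$ \cite{CMBG}, with $p^2/4\kappa^2$ in the role of
$\rho/\rho_{\rm c}$.

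Closing the mass shells has a cost, however, when we consider more than one particle. By
a \emph{composition law} we mean a Lie group structure on the ten-dimensional space of
generators with three properties. The unit is the origin, the product is a Poisson map,
and the momenta of a product depend only on the momenta of its factors. This is the
classical counterpart of a real Hopf algebra in which the momenta generate a Hopf
subalgebra.

(D) \emph{If rest points with $\omega\neq0$ arbitrarily close to the origin lie on compact
mass shells, there is no composition law.}

Suppose that there is one. Let $l$ and $r$ denote left and right translations. The Poisson
tensor $\Lambda$ is multiplicative,
\begin{equation}
\Lambda(xy)=(l_x)_*\Lambda(y)+(r_y)_*\Lambda(x).\label{mult}
\end{equation}
We use the following theorem on Poisson--Lie groups \cite{LW}. Give the cotangent space at
the unit the linearized bracket, which here is that of $\mathfrak{iso}(3,1)$. Extend each
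covector $\xi$ to a left-invariant form $\xi^L$. Then the dressing fields
$X_\xi=\Lambda(\xi^L,\cdot)$ represent this Lie algebra, up to an overall sign.

We first show that these fields project to momentum space. Let $f$ be a function of the
momenta, and let $x$ have zero momenta. Then $f\circ l_x=f$. The function $f\circ r_y$
depends on the momenta only, so all its brackets vanish at $x$. Evaluating (\ref{mult}) on
$(\xi^L,df)$ thus gives $(X_\xi f)(xy)=(X_\xi f)(y)$. As $x$ varies, $xy$ runs over all
points with the same momenta as $y$. So $X_\xi$ projects to a field $Y_\xi$.

If $\xi$ is a translation, $\xi^L$ is pulled back from momentum space, and $Y_\xi=0$
because the momenta commute. The fields $Y_\xi$ therefore represent $\mathfrak{so}(3,1)$.
They span the tangent space of each mass shell, since the $\xi^L$ span every cotangent
space. They vanish at the origin, where their linear part is the ordinary vector
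representation.

Consider a rest point with small $\omega\neq0$. The linear map
$\xi\mapsto Y_\xi(\omega,0)/\omega$ on $\mathfrak{so}(3,1)$ has rank three. As $\omega\to0$
it tends to a map of rank three with kernel $\mathfrak{so}(3)$, so its kernel tends to
$\mathfrak{so}(3)$. For small $\omega$ the Killing form is then negative definite on this
three-dimensional isotropy algebra, which is consequently conjugate to $\mathfrak{so}(3)$.
Choose such a point on a compact shell. There the fields $Y_\xi$ are complete, so they
integrate to a transitive action of $SL(2,\mathbb C)$ \cite{Palais}. The identity component
of the stabilizer is conjugate to $SU(2)$, which is its own normalizer. The shell is
therefore $SL(2,\mathbb C)/SU(2)$. This hyperbolic space is not compact, and the
contradiction proves (D).

Statement (D) applies to every periodic algebra in (C). For these algebras one can even
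drop the conditions on the unit and on the momenta. By (\ref{mult}), left translation by
a zero of $\Lambda$ is an automorphism of the brackets. All zeros would then have the same
linearization as the unit, whereas $\mathfrak{iso}(3,1)$ and $\mathfrak{iso}(4)$ are not
isomorphic.

It also applies to $E=\omega$, $\beta=\cos(\ell p)$, the rotationally invariant extension
of the Bojowald--Paily algebra. Here (B) gives the four-dimensional completion
\begin{equation}
\mu=E^2-B,\qquad c=\frac{B-s\cos\ell p}{s^2},\qquad
B=\frac{2}{\ell^2}\left(\ell p\sin\ell p+\cos\ell p-1\right),
\end{equation}
whose Casimir agrees with the two-dimensional one of Ref.~\cite{AC}. The function $B$
increases up to $\ell p=\pi/2$ and then decreases to $-4/\ell^2$ at $\ell p=\pi$. For
$0<\mu<4/\ell^2$, the first zero of $E^2=\mu+B$ lies between these two points and is simple.
The branches of positive and negative energy join there to form a three-sphere. Hence the
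perturbative coproduct of Ref.~\cite{AC} cannot be extended to a global composition law
for this algebra. Formal, complex or non-associative laws are not excluded by (D).

Let us finally return to the propagation of light, for an arbitrary algebra satisfying
(A). Near the origin we may use $E$ as a coordinate, so that
$D=\beta\partial_E+2E\partial_s$. At the origin, the equation $D\beta+s\,Dc+4Ec=0$ gives
$\partial_E\beta=0$. Thus $\beta=1+a_1E^2+a_2s+\dots$, and the terms linear in $E$ give
$a_1+a_2=-2c_0$, where $c_0=c(0,0)$. The light cone $\mu=0$ becomes
$E^2=p^2-c_0p^4+{\cal O}(p^5)$, and the group velocity is
\begin{equation}
v_{\rm gr}=1-\tfrac32\,c_0E^2+{\cal O}(E^3)\label{v}
\end{equation}
for both helicities. A linear time lag is forbidden, and a quadratic one is present
exactly when $c_0\neq0$. This accounts for the absence of dispersion in Ref.~\cite{MT},
where $c=0$. For (\ref{ex}) we have $c_0=1/(2E_*^2)$, so the velocity found in
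Ref.~\cite{M} now holds for actual photons.

Time-of-flight analyses write $v_{\rm gr}=1\mp\frac32(E/E_{\rm QG,2})^2$, which makes
$c_0=\pm E_{\rm QG,2}^{-2}$. The $95\%$ limits obtained from GRB 221009A in
Ref.~\cite{YBY} (see also \cite{LHAASO}) then read
\begin{equation}
-(7.2\cdot10^{11}\ {\rm GeV})^{-2}<c_0<(1.2\cdot10^{12}\ {\rm GeV})^{-2}.
\end{equation}
For (\ref{ex}) this means $E_*>8.4\cdot10^{11}$ GeV, compared with $4.7\cdot10^{10}$ GeV in
Ref.~\cite{M}. The gain comes from the newer data, and the numbers inherit the model of
cosmological propagation used in that analysis.

Our arguments are kinematical. They rest on the form (\ref{alg}), (\ref{Om}) of the
brackets and do not derive it from the full theory. They do give such a derivation a
definite target. A calculation in LQG that goes beyond spherical symmetry and yields
brackets of this form must produce the helicity term (\ref{c}), and the low-energy
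coefficient of that term is the one that gamma-ray bursts constrain.

\end{document}
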